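\documentclass[11pt, letterpaper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand*{\R}{{\mathbb R}}
\newcommand*{\Z}{{\mathbb Z}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Om}{\Omega}
\newcommand*{\calE}{\mathcal{E}}
\newcommand*{\calD}{\mathcal{D}}
\newcommand*{\calB}{\mathcal{B}}
\newcommand*{\pip}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A discrete approach to fractional $p$-Laplacians\\ on doubling metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capogna, Kline, Korte, Shanmugalingam and Snipes used hyperbolic fillings to define a fractional $p$-Laplacian
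on every compact doubling metric measure space. They proved existence, H\"older regularity, stability and a Harnack
inequality for the equation $(-\Delta_p)^\theta u=f$. We give a short, self-contained proof of their theorem, working
on the vertices of the filling. A linear recursion shows that a solution is controlled at a boundary point by its values at a
bounded number of vertices above that point, up to a small error, and these values are compared directly from the equation.
The proof needs neither Sobolev--Poincar\'e inequalities nor the regularity theory of $p$-harmonic functions on
metric spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of~\cite{CKKSS}. In that paper, following
the extension method of Caffarelli and Silvestre~\cite{CS}, the operator $(-\Delta_p)^\theta$ on a compact doubling space $Z$
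is defined as the Dirichlet-to-Neumann map of the $p$-Laplacian on a hyperbolic filling $\Om$ of $Z$.
Our strategy has two steps. We first rewrite $(-\Delta_p)^\theta u=f$ as an equation on a weighted graph.
We then prove one pointwise estimate for this equation, from which boundedness, H\"older continuity and the
Harnack inequality all follow.

\medskip
\noindent{\bf Structure hypotheses:}
We fix $1<p<\infty$ and $0<\theta<1$, and write $p'=p/(p-1)$.
\begin{enumerate}
\item[(S1)] $(Z,d)$ is a compact metric space and $\nu$ is a doubling measure on $Z$. As in~\cite{CKKSS}, the metric is
scaled so that $\diam Z<1$.
\item[(S2)] $(\Om,\mu)$ is the uniformized hyperbolic filling of $Z$, with arbitrary parameters $\alpha,\tau>1$
(Subsection~\ref{sub:fill}), and $\nabla$ is any Cheeger differential structure on $\Om$ (Subsection~\ref{sub:Cheeger}).
\end{enumerate}
A constant is \emph{structural} if it depends only on $p$, $\theta$, the doubling constant of $\nu$, and the
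parameters of the construction: $\alpha$, $\tau$ and the constant in~\eqref{eq:Cheeger}. Unless we say otherwise,
$c$ and $C$ denote positive structural constants, as do the constants implicit in $\approx$.

The Besov class $B^\theta_{p,p}(Z)$ consists of the functions $u\in L^p(Z)$ with
\[
\calE_p(u,u):=\int_Z\int_Z\frac{|u(x)-u(y)|^p}{d(x,y)^{\theta p}\,\nu(B(x,d(x,y)))}\,d\nu(y)\,d\nu(x)<\infty .
\]

\begin{defn}
For $u\in B^\theta_{p,p}(Z)$, let $\widehat u\in N^{1,p}(\Om)$ be the Cheeger $p$-harmonic function with trace $u$, and put
\[
\calE_T(u,\pip):=\int_\Om|\nabla\widehat u|^{p-2}\nabla\widehat u\cdot\nabla\widehat\pip\,d\mu .
\]
Given $f\in L^{p'}(Z)$, we write $(-\Delta_p)^\theta u=f$ if $\calE_T(u,\pip)=\int_Zf\pip\,d\nu$ for all
$\pip\in B^\theta_{p,p}(Z)$.
\end{defn}

The existence and uniqueness of $\widehat u$ are part of Proposition~\ref{prop:equiv} below. We now state the theorem,
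which is~\cite[Theorem~1.10]{CKKSS}. In it, $Q_Z$ is a lower mass bound exponent of $\nu$, as in~\eqref{eq:mass}.

\begin{thm}\label{thm:main}
Assume (S1) and (S2). Then $\calE_T(u,u)\approx\calE_p(u,u)$ for all $u\in B^\theta_{p,p}(Z)$, and the following hold.
\begin{enumerate}
\item[{\rm(i)}] If $f\in L^{p'}(Z)$ and $\int_Zf\,d\nu=0$, then $(-\Delta_p)^\theta u=f$ has a solution
$u_f\in B^\theta_{p,p}(Z)$, unique up to an additive constant. If also $f\in L^q(Z)$ with
$q>\max\{1,Q_Z/(\theta p)\}$, then $u_f$ has a H\"older continuous representative on $Z$.
\item[{\rm(ii)}] Let $f_1,f_2\in L^{p'}(Z)$ have mean zero. Normalize the solutions by
$\int_\Om\widehat{u_{f_i}}\,d\mu=0$ for $i=1,2$, or else by $\int_Zu_{f_i}\,d\nu=0$ for $i=1,2$. Then
\[
\|u_{f_1}-u_{f_2}\|_{L^p(Z)}\le C\max\{\|f_1\|_{L^{p'}(Z)},\|f_2\|_{L^{p'}(Z)}\}^{\kappa}\,\|f_1-f_2\|_{L^{p'}(Z)}^{\lambda},
\]
where $(\kappa,\lambda)=\bigl(\frac1{p(p-1)},\frac1p\bigr)$ if $p\ge2$, and
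$(\kappa,\lambda)=\bigl(\frac{3-p}{2(p-1)},\frac12\bigr)$ if $p<2$.
\item[{\rm(iii)}] Suppose that $u\ge0$ solves $(-\Delta_p)^\theta u=f$ in $Z$ and that $f=0$ on an open set $W\subset Z$.
If $B(z,4R)\subset W$, then
\[
\operatorname*{ess\,sup}_{B(z,R)}u\le C\operatorname*{ess\,inf}_{B(z,R)}u .
\]
\end{enumerate}
\end{thm}

The comparison of the two forms is proved in Section~\ref{sec:discrete}, the regularity statements in
Section~\ref{sec:reg}, and existence, uniqueness and stability in Section~\ref{sec:stab}.

\begin{remark}
Part~(i) is stated in~\cite{CKKSS} for $q>\max\{1,Q_Z/\theta\}$. The wider range above is already implicit
in~\cite[Theorem~1.6]{CKKSS}. As in~\cite[Section~6]{CKKSS}, the operator is the one built on the hyperbolic filling.
The theorems of~\cite{CKKSS} on the Neumann problem in general John domains, which are intermediate steps there, are
bypassed here. We do not reprove them, nor the variant for other domains mentioned in~\cite[Remark~1.11]{CKKSS}.
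\end{remark}

The proof in~\cite{CKKSS} draws on the doubling property and the Poincar\'e inequality for $\Om$ from~\cite{BBS}, the trace
theorems of~\cite{M}, and the existence theory of~\cite{MS}. Boundedness comes from a coupled De Giorgi iteration, and
H\"older continuity from a Morrey-type comparison with $p$-harmonic functions. The H\"older estimate and Harnack inequality
for those functions are taken from Kinnunen and Shanmugalingam~\cite{KS}. The later papers on unbounded
spaces~\cite{CGKS1}, on Dirichlet problems~\cite{KLS} and on sharp exponents~\cite{CGKS2} also rest on~\cite{KS}.
Schleef~\cite{Sch} develops De Giorgi's method directly on $Z$, but for operators given by a kernel.

None of these results is used below. The simplification comes from the following observation. Suppose that a solution $U$
is at most $k$ on the vertices of level $j$ near a point $z\in Z$. Then $(U-k)_+$ vanishes on the top of a box of height
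$\alpha^{-j}$ and width $K\alpha^{-j}$. Summing differences along vertical paths bounds the function by its energy, at the
scale of the height. The Caccioppoli inequality bounds the energy by the function, at the scale of the width.
Together they gain a factor $1/K$, and so for large $K$ the excess of $U$ over its running maximum on a cone above $z$
is halved from each level to the next. This is Proposition~\ref{prop:cone}. What remains is to compare the values of $U$
at boundedly many vertices, which is immediate on a graph.

Several ingredients are borrowed. Describing Besov spaces by discrete energies on a filling goes back to Bourdon and
Pajot~\cite{BP}; see also~\cite{BS}, and~\cite{KLW} for the induced forms when $p=2$. Lemma~\ref{lem:trace} is a discrete
form of the trace and extension theorem of~\cite{BBS}, and its proof is included for completeness.
The use of increasing truncation levels on balls shrinking to a point is modelled on Kilpel\"ainen and Mal\'y~\cite{KM}.
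The Harnack inequality between neighboring vertices is well known, see~\cite{HS}. Passing from interior Harnack chains to
the boundary through thin layers is in the spirit of De Silva and Savin~\cite{DS}, the absorption argument in the proof
of~(iii) is the one behind the Carleson estimate~\cite{CFMS}, and the reduction of oscillation is Moser's~\cite{Mo}.
Stability is proved by monotonicity, as in~\cite{CKKSS}.

\section{Background}

This section fixes notation. Norms $\|\cdot\|_s$ are taken in $L^s(Z,\nu)$.

\subsection{Measures}

The measure $\nu$ is doubling if $0<\nu(B(z,2r))\le C\nu(B(z,r))<\infty$ for all balls. Such a measure satisfies the Lebesgue
differentiation theorem, and it has a lower mass bound exponent $Q_Z$; see~\cite{HKST}. We need only the following case
of the lower mass bound:
\begin{equation}\label{eq:mass}
\nu(B(z,r))\ge c\,r^{Q_Z}\nu(Z),\qquad z\in Z,\quad 0<r\le1 .
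\end{equation}

\subsection{Hyperbolic fillings}\label{sub:fill}

We recall the construction of~\cite{BBS}. Put $r_n=\alpha^{-n}$ for $n\in\Z$, and let $S_0\subset S_1\subset\cdots$ be
maximal $r_n$-separated subsets of $Z$. The vertex set is $V=\{(x,n):n\ge0,\ x\in S_n\}$. A vertex $v=(x,n)$ has
\emph{center} $x_v=x$, \emph{level} $|v|=n$ and ball $B_v=B(x,r_n)$. There is a single vertex $o$ of level $0$.
Distinct vertices are neighbors, written $v\sim w$, if either
\[
|v|=|w|\ \text{ and }\ \tau B_v\cap\tau B_w\ne\emptyset,\qquad\text{or}\qquad
|v|=|w|\pm1\ \text{ and }\ B_v\cap B_w\ne\emptyset .
\]
The level of an edge $e=vw$ is $|e|=\min\{|v|,|w|\}$, so that $d(x_v,x_w)<2\tau r_{|e|}$.
By doubling, the degrees are bounded, the balls $B_v$ of any one level have bounded overlap, and
$\nu(B_v)\approx\nu(B_w)$ when $v\sim w$.

For $z\in Z$ and $n\ge0$ choose a vertex $\pi_n(z)$ of level $n$ whose ball contains $z$. Then
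$\pi_n(z)\sim\pi_{n+1}(z)$, and $\pi_{|v|}(x_v)=v$ by separation. Moreover,
\begin{equation}\label{eq:horiz}
\pi_n(y)\text{ and }\pi_n(z)\text{ are equal or neighbors if }n=0\text{ or }d(y,z)\le(\tau-1)r_n .
\end{equation}

Identify each edge with $[0,1]$, with coordinate $t$. Let $|x|$ be the graph distance from a point $x$ to $o$, and let
$v(x)$ be a vertex nearest to $x$. The space $\Om$ is this metric graph with the length element and measure
\[
ds=\alpha^{-|x|}\,dt,\qquad d\mu=\alpha^{-\Theta|x|}\,\nu(B_{v(x)})\,dt,\qquad\text{where }\Theta=p(1-\theta).
\]
A point $z\in Z$ is identified with the boundary point $\lim_n\pi_n(z)$ of $\Om$.

\subsection{Newton-Sobolev functions and Cheeger structures}\label{sub:Cheeger}

Since $\Om$ is a metric graph, $N^{1,p}(\Om)$ consists of the continuous functions $U$ that are absolutely continuous on
each edge and for which $U$ and $|dU/ds|$ belong to $L^p(\mu)$. The minimal $p$-weak upper gradient of $U$ is $|dU/ds|$.
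Of a Cheeger structure~\cite{Che} we use only that $\nabla U(x)$ lies in an inner product space, depends linearly on $U$,
and satisfies
\begin{equation}\label{eq:Cheeger}
|\nabla U|\approx|dU/ds|\qquad\mu\text{-a.e.}
\end{equation}
The function $U$ is Cheeger $p$-harmonic in an open set if $\int|\nabla U|^{p-2}\nabla U\cdot\nabla\Phi\,d\mu=0$ for all
$\Phi\in N^{1,p}(\Om)$ with compact support in that set.

As in~\cite{BBS}, the trace $TU(z)$ is the limit, as $n\to\infty$, of the mean of the values $U(v)$ with $|v|=n$ and
$z\in B_v$. Remark~\ref{rem:trace} checks that this agrees with the convention of~\cite{CKKSS}.

\section{Discrete formulation of the Neumann problem}\label{sec:discrete}

In this section we pass from $\Om$ to $V$ and compare $\calE_T$ with $\calE_p$.
Write $\delta U(e)$ for the increment of $U$ along the edge $e$, and $U'=dU/dt$.

Fix an edge $e$ with an endpoint $v$. Applying~\eqref{eq:Cheeger} to $U-at$ for all rational $a$ shows that
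$\nabla U=U'\,\nabla t$ a.e.\ on $e$. Hence, on $e$,
\[
|\nabla U|^{p-2}\nabla U\cdot\nabla\Phi\,d\mu=|U'|^{p-2}U'\Phi'\,\omega_e\,dt,\qquad
\omega_e:=|\nabla t|^p\frac{d\mu}{dt}\approx r_{|e|}^{-\theta p}\nu(B_v).
\]
So $U$ is $p$-harmonic inside $e$ exactly when $\omega_e|U'|^{p-2}U'$ is constant, that is, when $U'$ is a multiple of
$\omega_e^{-1/(p-1)}$. The constant is then $c_e|\delta U(e)|^{p-2}\delta U(e)$, where
\begin{equation}\label{eq:cond}
c_e:=\Bigl(\int_0^1\omega_e^{-1/(p-1)}\,dt\Bigr)^{1-p}\approx r_{|e|}^{-\theta p}\,\nu(B_v).
\end{equation}
We extend every function $U$ on $V$ to $\Om$ in this way. The extension is linear in $U$ and monotone on each edge. If
$E(U):=\sum_ec_e|\delta U(e)|^p$ is finite and $|\nabla\Phi|\in L^p(\mu)$, then
\begin{equation}\label{eq:E}
\int_\Om|\nabla U|^{p-2}\nabla U\cdot\nabla\Phi\,d\mu=\sum_ec_e|\delta U(e)|^{p-2}\delta U(e)\,\delta\Phi(e)=:E(U,\Phi).
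\end{equation}
Let $\calD=\{U:V\to\R:E(U)<\infty\}$, with norm $(|U(o)|^p+E(U))^{1/p}$. It is isometric to a closed subspace of an $\ell^p$
space, and so it is reflexive. We also use the maximal function
\[
U^*(z):=\sup\{|U(v)|:z\in B_v\},\qquad z\in Z .
\]

\begin{lem}\label{lem:trace}
Let $U\in\calD$.
\begin{enumerate}
\item[{\rm(a)}] For $\nu$-a.e.\ $z$ the trace $TU(z)$ exists and equals $\lim_nU(\pi_n(z))$. Moreover, $|TU|\le U^*\in L^p(Z)$
and $\calE_p(TU,TU)\le CE(U)$.
\item[{\rm(b)}] If $n\ge 0$ and $U$ vanishes on all levels $\le n$, then $\|U^*\|_p^p\le Cr_n^{\theta p}E(U)$.
\item[{\rm(c)}] If $TU=0$, then $U$ is a limit in $\calD$ of finitely supported functions.
\item[{\rm(d)}] Every $u\in B^\theta_{p,p}(Z)$ is the trace of some $P\in\calD$ with $E(P)\le C\calE_p(u,u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Set
\[
g_n(z)=\max\{|U(v)-U(w)|:|v|=n,\ z\in B_v,\ w\sim v\},\qquad h_n=\sum_{j\ge n}g_j .
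\]
By~\eqref{eq:cond}, $\sum_nr_n^{-\theta p}\|g_n\|_p^p\le CE(U)$. H\"older's inequality gives
$h_n^p\le Cr_n^{\theta p/2}\sum_{j\ge n}r_j^{-\theta p/2}g_j^p$, and summing a geometric series we obtain
\begin{equation}\label{eq:h}
\sum_{n\ge0}r_n^{-\theta p}\|h_n\|_p^p\le CE(U).
\end{equation}

For~(b), let $z\in B_v$ with $|v|>n$. The path $\pi_n(z),\dots,\pi_{|v|-1}(z),v$ shows that $|U(v)|\le h_n(z)$, and
so~\eqref{eq:h} applies. Taking $n=0$ and $U-U(o)$ in place of $U$ shows that $U^*\in L^p(Z)$ for every $U\in\calD$.

Wherever $h_0(z)<\infty$, the limit $u(z)=\lim_nU(\pi_n(z))$ exists and
\begin{equation}\label{eq:tail}
|U(v)-u(z)|\le h_{|v|}(z)\qquad\text{whenever }z\in B_v .
\end{equation}
Thus $u=TU$ a.e. To a pair $x\ne y$ assign the largest $n\ge0$ with $d(x,y)\le(\tau-1)r_n$, or $n=0$ if there is none.
Then $d(x,y)\approx r_n$, and $|u(x)-u(y)|\le2h_n(x)+h_n(y)$ by~\eqref{eq:horiz} and~\eqref{eq:tail}.
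By doubling, the pairs assigned to $n$ contribute at most $Cr_n^{-\theta p}\|h_n\|_p^p$ to $\calE_p(u,u)$.
Now~\eqref{eq:h} gives~(a).

If $TU=0$, then~\eqref{eq:tail} yields
\[
E\bigl(U\chi_{\{|v|\ge n\}}\bigr)\le\sum_{|e|\ge n}c_e|\delta U(e)|^p+Cr_n^{-\theta p}\|h_n\|_p^p ,
\]
which tends to $0$ by~\eqref{eq:h}. This proves~(c).

For~(d), let $P(v)=\fint_{B_v}u\,d\nu$. Then $TP=u$ at the Lebesgue points of $u$. For an edge $e=vw$ of level $n$,
Jensen's inequality gives
\[
c_e|\delta P(e)|^p\le C\int_{B_v}\int_{B_w}\frac{|u(x)-u(y)|^p}{r_n^{\theta p}\,\nu(B(x,r_n))}\,d\nu(y)\,d\nu(x).
\]
A pair $(x,y)$ occurs for boundedly many edges of level $n$, and only if $d(x,y)\le Cr_n$. The sum of
$r_n^{-\theta p}\nu(B(x,r_n))^{-1}$ over such $n$ is at most $Cd(x,y)^{-\theta p}\nu(B(x,d(x,y)))^{-1}$, and~(d) follows.
\end{proof}

An edge with endpoint $v$ has measure comparable to $r_{|v|}^\Theta\nu(B_v)$. Summing over the levels, we get
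$\mu(\Om)\approx\nu(Z)$, and together with Lemma~\ref{lem:trace}(b),
\begin{equation}\label{eq:Lp}
\|U-U(o)\|_{L^p(\Om,\mu)}+\|TU-U(o)\|_p\le C\|(U-U(o))^*\|_p\le CE(U)^{1/p}.
\end{equation}
In particular, functions in $\calD$ extend to functions in $N^{1,p}(\Om)$, and $T:\calD\to L^p(Z)$ is bounded.

\begin{remark}\label{rem:trace}
In~\cite{CKKSS} the trace is defined by averages over balls $B_\Om(z,r)$ of $\Om$. For $U\in\calD$, and so for all
$p$-harmonic functions in $N^{1,p}(\Om)$, this gives the same function. Indeed, $H=\sup_nr_n^{-\theta}h_n$ is in $L^p(Z)$
by~\eqref{eq:h}. By~\eqref{eq:tail}, $|U-TU(y)|\le2r_{|v|}^\theta H(y)$ on the edges at $v$, for a.e.\ $y\in B_v$.
For small $r$, the ball $B_\Om(z,r)$ has measure at least $cr^\Theta\nu(B(z,r))$, and it meets only edges whose endpoints satisfy
$r_{|v|}\le Cr$ and $B_v\subset B(z,Cr)$. Therefore
\[
\fint_{B_\Om(z,r)}|U-TU(z)|\,d\mu\le C\fint_{B(z,Cr)}\bigl(|TU-TU(z)|+r^\theta H\bigr)\,d\nu ,
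\]
which tends to $0$ with $r$ for $\nu$-a.e.\ $z$.
\end{remark}

\begin{prop}\label{prop:equiv}
For each $u\in B^\theta_{p,p}(Z)$ the function $\widehat u$ exists and is unique. It is the unique minimizer of $E$ on
$\{U\in\calD:TU=u\}$, and $\calE_T(u,u)\approx\calE_p(u,u)$. A function $U\in\calD$ satisfies
\begin{equation}\label{eq:N}
E(U,\Phi)=\int_Zf\,T\Phi\,d\nu\qquad\text{for all }\Phi\in\calD
\end{equation}
if and only if $U=\widehat u$ for a solution $u$ of $(-\Delta_p)^\theta u=f$.
\end{prop}

\begin{proof}
By~\eqref{eq:E}, the $p$-harmonic functions in $N^{1,p}(\Om)$ are the extensions of those $U\in\calD$ for which
$E(U,\Phi)=0$ whenever $\Phi$ is finitely supported. By Lemma~\ref{lem:trace}(c), this identity then holds whenever $T\Phi=0$.
By convexity, it says that $U$ minimizes $E$ among the functions with trace $TU$.

The affine set $\{U\in\calD:TU=u\}$ is closed, and it is nonempty by Lemma~\ref{lem:trace}(d). On it $E$ is strictly convex,
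and coercive by~\eqref{eq:Lp}. So there is exactly one minimizer $\widehat u$. Parts~(a) and~(d) of Lemma~\ref{lem:trace}
give $\calE_T(u,u)=E(\widehat u)\approx\calE_p(u,u)$.

Finally, $\calE_T(u,T\Phi)=E(\widehat u,\Phi)$ for every $\Phi\in\calD$, because $\Phi-\widehat{T\Phi}$ has zero trace.
Also, every solution of~\eqref{eq:N} is $p$-harmonic. These two facts give the last assertion.
\end{proof}

If~\eqref{eq:N} holds, then $\int_Zf\,d\nu=0$, as we see by taking $\Phi=1$. For any $f\in L^{p'}(Z)$ of mean zero,
\eqref{eq:Lp} gives
\begin{equation}\label{eq:dual}
\Bigl|\int_Zf\,T\Phi\,d\nu\Bigr|\le C\|f\|_{p'}E(\Phi)^{1/p},\qquad\Phi\in\calD .
\end{equation}
Taking $\Phi=U$, we find that solutions of~\eqref{eq:N} satisfy
\begin{equation}\label{eq:energy}
E(U)\le C\|f\|_{p'}^{p'} .
\end{equation}

\section{Boundary regularity}\label{sec:reg}

Throughout this section $U\in\calD$ solves~\eqref{eq:N} with $f\in L^{p'}(Z)$. Then, for each constant $a$, the function $a\pm U$
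solves~\eqref{eq:N} with data $\pm f$.

\subsection{The cone estimate}

Let $K\ge8\tau/(1-\alpha^{-1})$ be a structural constant, to be fixed in the next lemma. For $z\in Z$ and $j\ge0$ put
\[
\Delta_j(z)=B(z,Kr_j),\qquad\Gamma_j(z)=\{v\in V:|v|=j,\ x_v\in\Delta_j(z)\}.
\]
The sets $\Gamma_j(z)$ are the slices of a cone over $z$, and $\pi_j(z)\in\Gamma_j(z)$. We measure the excess of $U$ over
a number $k$ on the levels beyond $j$, and the size of the data, by
\[
A_j(z,k)=\Bigl(\fint_{\Delta_j(z)}\bigl[\bigl((U-k)_+\chi_{\{|v|>j\}}\bigr)^*\bigr]^p\,d\nu\Bigr)^{1/p},\qquad
b_j(z)=r_j^{\theta p'}\Bigl(\fint_{\Delta_j(z)}|f|^{p'}d\nu\Bigr)^{1/p}.
\]
The number $A_j(z,k)$ is finite and nonincreasing in $k$.

\begin{lem}\label{lem:step}
The constant $K$ can be chosen so that, whenever $U\le k$ on $\Gamma_j(z)$,
\[
A_{j+1}(z,k)\le\tfrac12A_j(z,k)+Cb_j(z)\qquad\text{and}\qquad\max_{\Gamma_{j+1}(z)}U\le k+CA_j(z,k).
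\]
\end{lem}

\begin{proof}
We omit $z$ from the notation. Until $K$ is fixed, the constants do not depend on it.
Let $G=(U-k)_+\chi_{\{|v|>j\}}$. By the lower bound on $K$, there is a $C/(Kr_j)$-Lipschitz function $\eta:Z\to[0,1]$ with
\[
\eta=1\ \text{ on }B(z,Kr_{j+1}+r_j),\qquad\eta=0\ \text{ outside }B(z,Kr_j-3\tau r_j).
\]
Put $\eta(v)=\eta(x_v)$. We will test~\eqref{eq:N} with $\eta^pG$.

Call an edge \emph{active} if $\eta G\ne0$ at one of its endpoints. Only active edges contribute to the energies below.
Both endpoints $v$ of an active edge satisfy $|v|\ge j$ and $B_v\subset\Delta_j$. Since $U\le k$ on $\Gamma_j$, both also
satisfy $G(v)=(U(v)-k)_+$. We have $|\delta\eta(e)|\le Cr_{|e|}/(Kr_j)$ and $\nu(B_v)G(v)^p\le\int_{B_v}(G^*)^p\,d\nu$.
Hence~\eqref{eq:cond}, bounded overlap and $\theta<1$ give
\begin{equation}\label{eq:S}
S:=\sum_{e\text{ active}}c_e|\delta\eta(e)|^p\max_eG^p
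\le C\sum_{i\ge j}\frac{r_i^{p-\theta p}}{(Kr_j)^p}\int_{\Delta_j}(G^*)^p\,d\nu
\le\frac{C}{K^pr_j^{\theta p}}\int_{\Delta_j}(G^*)^p\,d\nu .
\end{equation}
On active edges, $|\delta(\eta G)|$ and $|\delta(\eta^pG)|$ are at most $|\delta U|+p|\delta\eta|\max_eG$. So
$\eta G$ and $\eta^pG$ belong to $\calD$.

Orient an active edge $e$ so that $\delta U\ge0$. Let $a\ge b$ be the values of $G$ at its endpoints, and let $m$ be the
larger of the two values of $\eta$. If $b>0$, then $\delta U=a-b$. If $b=0$, then $\delta U\ge a-b$ and
$\delta(\eta^pG)\ge0$. In both cases, by Young's inequality,
\begin{align*}
(\delta U)^{p-1}\delta(\eta^pG)\ge(a-b)^{p-1}\delta(\eta^pG)
&\ge(a-b)^{p-1}\bigl(m^p(a-b)-pm^{p-1}|\delta\eta|\,a\bigr)\\
&\ge\tfrac12m^p(a-b)^p-C|\delta\eta|^pa^p .
\end{align*}
Also $|\delta(\eta G)|\le m(a-b)+|\delta\eta|\,a$. Summing over the active edges, we get
\[
E(\eta G)\le CS+CE(U,\eta^pG).
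\]

Let $X=\|(\eta G)^*\|_p$. We have $|T(\eta^pG)|\le(\eta G)^*$, and $(\eta G)^*$ vanishes outside $\Delta_j$.
So~\eqref{eq:N} gives $E(U,\eta^pG)\le\|f\|_{L^{p'}(\Delta_j)}X$. Since $\eta G$ vanishes on the levels $\le j$,
Lemma~\ref{lem:trace}(b) and~\eqref{eq:S} yield
\[
X^p\le Cr_j^{\theta p}E(\eta G)\le CK^{-p}\int_{\Delta_j}(G^*)^p\,d\nu+Cr_j^{\theta p}\|f\|_{L^{p'}(\Delta_j)}X .
\]
By Young's inequality, $X\le C\nu(\Delta_j)^{1/p}(K^{-1}A_j(k)+b_j)$. On $\Delta_{j+1}$ we have $(\eta G)^*=G^*$, and
$\nu(\Delta_j)\le C\nu(\Delta_{j+1})$. Therefore
\[
A_{j+1}(k)\le CK^{-1}A_j(k)+Cb_j .
\]
We now fix $K$ so large that $CK^{-1}\le\frac12$, which proves the first inequality.

For the second, let $v\in\Gamma_{j+1}$. Then $B_v\subset\Delta_j$ and $\nu(B_v)\ge c\,\nu(\Delta_j)$, and
$G^*\ge U(v)-k$ on $B_v$. Hence $U(v)-k\le CA_j(k)$.
\end{proof}

Write $F_n(z)=\sum_{j\ge n}b_j(z)$.

\begin{prop}\label{prop:cone}
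There is a structural constant $C_0$ with the following property. Let $n,N\ge0$, and suppose that $U\le k$ on $\Gamma_j(z)$ for
$n\le j\le n+N$. Then
\[
U\le k+C_02^{-N}A_n(z,k)+C_0F_n(z)\qquad\text{on }\Gamma_j(z)\text{ for every }j\ge n .
\]
\end{prop}

\begin{proof}
Let $k_j$ be the larger of $k$ and the maximum of $U$ on $\Gamma_n(z)\cup\dots\cup\Gamma_j(z)$, and let $a_j=A_j(z,k_j)$.
Then $k_n=k_{n+N}=k$. Since $k_{j+1}\ge k_j$, Lemma~\ref{lem:step} gives
\[
a_{j+1}\le\tfrac12a_j+Cb_j(z),\qquad k_{j+1}-k_j\le Ca_j .
\]
Thus $a_j\le2^{n-j}a_n+C\sum_{n\le i<j}2^{i-j}b_i(z)$, and
\[
\sup_jk_j-k\le C\sum_{j\ge n+N}a_j\le C2^{-N}a_n+CF_n(z).\qedhere
\]
\end{proof}

We will mostly apply this at a vertex $v$ with $z=x_v$, using that $v\in\Gamma_{|v|}(x_v)$. For $n\in\Z$ define the box
\[
\calB_n(z)=\{v\in V:|v|>n,\ d(x_v,z)<2Kr_n\},
\]
and note that for $n\ge0$,
\begin{equation}\label{eq:Asup}
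A_n(z,k)\le\sup_{\calB_n(z)}(U-k)_+ .
\end{equation}

\subsection{Nonnegative solutions}

Suppose that $U\ge0$ at a vertex $v$ and at its neighbors. Testing~\eqref{eq:N} with $\chi_{\{v\}}$ gives, for $w\sim v$,
\[
c_{vw}(U(w)-U(v))_+^{p-1}\le\sum_{w'\sim v}c_{vw'}(U(v)-U(w'))_+^{p-1}\le Cc_{vw}U(v)^{p-1}.
\]
Hence there is a structural constant $\Lambda>1$ such that
\begin{equation}\label{eq:onestep}
U(w)\le\Lambda U(v)\qquad\text{for all }w\sim v .
\end{equation}
Iterating this gives bounds that deteriorate with the level. The cone estimate makes the lower bound uniform.

\begin{lem}\label{lem:lower}
Given $L\ge1$, there are an integer $\ell\ge2$ and constants $c_L\in(0,\frac12]$ and $C_L$, depending only on $L$ and the structural
constants, such that the following holds. If $n\ge0$ and $U\ge0$ on $\calB_{n-\ell}(z)$, then
\[
c_L\,U(\pi_n(z))-C_0F_n(x_v)\le U(v)\le C_L\Lambda^{|v|-n}\,U(\pi_n(z))
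\]
for all $v$ with $|v|\ge n$ and $d(x_v,z)<Lr_n$.
\end{lem}

\begin{proof}
Choose $\ell\ge2$ with $L+2K\le\min\{1,\tau-1\}\alpha^{\ell-2}$, and put $n'=\max\{0,n-\ell+2\}$.
Let $|w|\ge n$ and $d(x_w,z)<(L+2K)r_n$. By~\eqref{eq:horiz},
\[
w=\pi_{|w|}(x_w),\ \dots,\ \pi_{n'}(x_w),\ \pi_{n'}(z),\ \dots,\ \pi_n(z)
\]
is a path, possibly with a repeated vertex, and it has at most $|w|-n+2\ell$ edges. Its vertices and their neighbors have level greater than
$n-\ell$, and their centers are within $(2+2\tau)r_{n-\ell}$ of $z$. So they lie in $\calB_{n-\ell}(z)$,
and~\eqref{eq:onestep} gives
\begin{equation}\label{eq:chain}
0\le\Lambda^{-(|w|-n+2\ell)}U(\pi_n(z))\le U(w)\le\Lambda^{|w|-n+2\ell}U(\pi_n(z)).
\end{equation}
Taking $w=v$ proves the upper bound.

For the lower bound, fix $N$ with $C_02^{-N}\le\frac12$, and let $k=\Lambda^{-N-2\ell}U(\pi_n(z))$.
By~\eqref{eq:chain}, $U\ge k$ on $\Gamma_j(x_v)$ for $n\le j\le n+N$, and $(k-U)_+\le k$ on $\calB_n(x_v)$.
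Proposition~\ref{prop:cone} and~\eqref{eq:Asup}, applied to $-U$ and $-k$ at the point $x_v$, give
$U(v)\ge k/2-C_0F_n(x_v)$.
\end{proof}

\subsection{H\"older continuity and the Harnack inequality}

\begin{proof}[Proof of the H\"older continuity in Theorem~\ref{thm:main}(i)]
Let $U=\widehat{u_f}$. Since $f\in L^{p'}(Z)$ in any case, we may assume that $q\ge p'$. Put
\[
\sigma=\frac{\theta p-Q_Z/q}{p-1}>0,\qquad M=\bigl(\nu(Z)^{-1/q}\|f\|_q\bigr)^{1/(p-1)} .
\]
In this proof the constants may also depend on $\sigma$ and on the constant in~\eqref{eq:mass}. H\"older's inequality
and~\eqref{eq:mass} give $b_j(z)\le CMr_j^\sigma$, and so $F_n(z)\le CMr_n^\sigma$ for all $z$.

Apply Proposition~\ref{prop:cone} to $\pm(U-U(o))$ with $n=N=k=0$. By~\eqref{eq:Lp} and~\eqref{eq:energy}, the term
$A_0(z,0)$ is at most $C(E(U)/\nu(Z))^{1/p}\le CM$. Hence $\osc_VU\le CM$.

Let $\ell$ and $c_L$ be given by Lemma~\ref{lem:lower} for $L=2K$. Fix $n\ge0$ and $z\in Z$, and let $m_-$ and $m_+$ be the
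infimum and supremum of $U$ on $\calB_{n-\ell}(z)$. For $v,w\in\calB_n(z)$, apply the lemma to $U-m_-$ at $v$ and to
$m_+-U$ at $w$, and add the two lower bounds. This gives
\[
U(w)-U(v)\le(1-c_L)(m_+-m_-)+CMr_n^\sigma .
\]
Thus the numbers $O_n=\sup_z\osc_{\calB_n(z)}U$ satisfy $O_n\le(1-c_L)O_{n-\ell}+CMr_n^\sigma$ for $n\ge0$.
Define $\gamma_0>0$ by $1-c_L=\alpha^{-2\gamma_0\ell}$, and let $\gamma=\min\{\gamma_0,\sigma\}$. Then
\[
r_n^{-\gamma}O_n\le\alpha^{-\gamma_0\ell}\,r_{n-\ell}^{-\gamma}O_{n-\ell}+CM\qquad(n\ge0).
\]
Since $r_n^{-\gamma}O_n\le CM$ for $n<0$, induction gives $O_n\le CMr_n^\gamma$ for all $n$.

If $d(y,z)<r_n$, then $\pi_j(y)$ and $\pi_j(z)$ belong to $\calB_n(z)$ for all $j>n$. Hence $u_f(z)=\lim_jU(\pi_j(z))$
exists at every point, and $|u_f(y)-u_f(z)|\le CM\,d(y,z)^\gamma$.
\end{proof}

\begin{remark}
The exponent $\sigma$ obtained here is the sharp exponent found in~\cite{CGKS2}.
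\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $U=\widehat u$. The function $U_+$ has trace $u$ and no larger energy, so $U=U_+\ge0$ by Proposition~\ref{prop:equiv}.

Let $n\ge0$ be the least integer with $2K\sum_{j\ge n}r_j\le R$, and put $U_0=U(\pi_n(z))$. For $y\in B(z,3R)$ and $j\ge n$
we have $\Delta_j(y)\subset B(z,4R)\subset W$, and so $F_j(y)=0$. Either $n=0$ or $R\le Cr_n$. In both cases
$B(z,4R)\subset B(z,Lr_n)$ for a structural $L$. By Lemma~\ref{lem:lower}, the vertices with $|v|\ge n$ satisfy
\begin{equation}\label{eq:two}
U(v)\ge cU_0\ \text{ if }x_v\in B(z,3R),\qquad U(v)\le C_1\Lambda^{|v|-n}U_0\ \text{ if }x_v\in B(z,4R),
\end{equation}
with $C_1$ structural. It remains to remove the factor $\Lambda^{|v|-n}$. For $j\ge n$ let
\[
\rho_j=2R+2K\sum_{n\le i<j}r_i\le3R,\qquad s_j=\sup\{U(v):|v|\ge j,\ d(x_v,z)<\rho_j\}.
\]
The sequence $(s_j)$ is bounded. To see this, apply Proposition~\ref{prop:cone} at the points $y\in B(z,3R)$ with $N=0$ and
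$k=\max_{|w|=n}U(w)$, and note that $A_n(y,k)\le C(r_n^{Q_Z}\nu(Z))^{-1/p}\|U^*\|_p$.

Now fix $N$ with $C_02^{-N}\le1/(2\Lambda)$. Let $|v|\ge j$ and $d(x_v,z)<\rho_j$. By~\eqref{eq:two},
$U\le k:=C_1\Lambda^{j+N-n}U_0$ on $\Gamma_i(x_v)$ for $j\le i\le j+N$. By~\eqref{eq:Asup}, $A_j(x_v,k)\le s_{j+1}$.
Proposition~\ref{prop:cone}, started at level $j$, therefore gives
\[
s_j\le C_1\Lambda^{j+N-n}U_0+\frac{s_{j+1}}{2\Lambda}.
\]
Iterating, and using that $(s_j)$ is bounded, we obtain $s_n\le2C_1\Lambda^NU_0$.

Consequently $cU_0\le U(\pi_j(y))\le CU_0$ for every $y\in B(z,R)$ and every $j\ge n$. Letting $j\to\infty$ completes the proof.
\end{proof}

\section{Existence and stability of solutions}\label{sec:stab}

We finish with the parts of Theorem~\ref{thm:main} that depend only on convexity.

\begin{proof}[Proof of existence and uniqueness in Theorem~\ref{thm:main}(i), and of Theorem~\ref{thm:main}(ii)]
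Let $f\in L^{p'}(Z)$ have mean zero. By~\eqref{eq:dual}, the functional
\[
U\mapsto\tfrac1pE(U)-\int_Zf\,TU\,d\nu
\]
is continuous, convex and coercive on the reflexive space $\{U\in\calD:U(o)=0\}$, so it has a minimizer there.
The functional is unchanged when a constant is added to $U$, and hence the minimizer satisfies~\eqref{eq:N}.
By Proposition~\ref{prop:equiv}, its trace solves $(-\Delta_p)^\theta u=f$.

Next let $U_1,U_2$ solve~\eqref{eq:N} with data $f_1,f_2$. Put $U=U_1-U_2$, $A=\max_i\|f_i\|_{p'}$ and
$\eps=\|f_1-f_2\|_{p'}\le2A$. By~\eqref{eq:dual},
\[
J:=E(U_1,U)-E(U_2,U)\le C\eps E(U)^{1/p}.
\]
For real $a,b$ we have $(|a|^{p-2}a-|b|^{p-2}b)(a-b)\ge c(|a|+|b|)^{p-2}(a-b)^2$. When $p\ge2$, this gives $E(U)\le CJ$.
When $p<2$, together with H\"older's inequality and~\eqref{eq:energy}, it gives
\[
E(U)^{2/p}\le C\bigl(E(U_1)+E(U_2)\bigr)^{(2-p)/p}J\le CA^{(2-p)/(p-1)}J .
\]
Hence
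\[
E(U)^{1/p}\le C\eps^{1/(p-1)}\quad(p\ge2),\qquad E(U)^{1/p}\le CA^{(2-p)/(p-1)}\eps\quad(p<2).
\]
Since $\eps\le2A$, in both cases $E(U)^{1/p}\le CA^\kappa\eps^\lambda$. If $f_1=f_2$, then $U$ is constant, which proves
uniqueness.

Under either normalization in~(ii), the number $-U(o)$ is the mean of $U-U(o)$ over $\Om$ or the mean of $TU-U(o)$ over $Z$.
So~\eqref{eq:Lp} and $\mu(\Om)\approx\nu(Z)$ give $|U(o)|\,\nu(Z)^{1/p}\le CE(U)^{1/p}$. Using~\eqref{eq:Lp} once more, we conclude that
\[
\|u_{f_1}-u_{f_2}\|_p=\|TU\|_p\le CE(U)^{1/p}\le CA^\kappa\eps^\lambda .\qedhere
\]
\end{proof}

\end{document}
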